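\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Cc}{C^\infty_{\mathrm{cpt}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
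\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{A Short Proof of the A Priori Estimates\\ for Maximally Subelliptic Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Street's subelliptic estimate, up to a non-characteristic boundary, for the heat operator of a maximally subelliptic quadratic form. The proof uses neither the Rothschild--Stein theory nor extension theorems for non-isotropic function spaces, and it yields the optimal gain of derivatives.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

We give a new proof of the main theorem of Street \cite[Theorem 3.12]{St26a}. That theorem concerns a sectorial form of order $\kappa$ in vector fields satisfying H\"ormander's condition of order $m$, and the associated operator $\sL$ of order $2\kappa$. It states that $\partial_t+\sL$ gains $\min\{1/m,1/2\}$ derivatives, both in the interior and up to a non-characteristic boundary. Systems, non-symmetric forms, and non-Dirichlet boundary conditions are all allowed.

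Under the same hypotheses, our argument gains $2\kappa/m$ derivatives, at every real Sobolev order $s\ge0$. This is Theorem \ref{Thm:Main}, and Street's statement is Corollary \ref{Cor:Street}. The following special case is the one to have in mind.

\begin{example}\label{Ex:Intro}
Let $W_1,\dots,W_r$ satisfy H\"ormander's condition of order $m$ on a compact manifold with boundary $\fN$. Let $X$ be a combination of them, with smooth real coefficients, which is transverse to $\partial\fN$, and fix $I\subseteq\{0,\dots,\kappa-1\}$. On the smooth functions with $X^jf|_{\partial\fN}=0$ for $j\in I$, consider a form $\cQ(f,g)=\sum_{|\alpha|,|\beta|\le\kappa}\ip{W^\alpha f}{a_{\alpha,\beta}W^\beta g}$ with smooth coefficients, and suppose
\[
\sum_{|\alpha|\le\kappa}\|W^\alpha f\|_{L^2}^2\le C_1\Real\cQ(f,f)+C_2\|f\|_{L^2}^2 .
\]
The closure of this form satisfies the assumptions of Section \ref{Sec:Main}; see \cite[Sections 4 and 11]{St26a}.\footnote{This example is only an illustration. No result of \cite{St26a} is used in the proof of Theorem \ref{Thm:Main}.} Hence, if $\phi_1,\phi_2$ are cutoffs with $\phi_2=1$ near $\supp\phi_1$, then
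\[
\|\phi_1u\|_{H^{s+2\kappa/m}}\lesssim\|\phi_2(\partial_t+\sL)u\|_{H^s}+\|\phi_2u\|_{L^2},\qquad s\ge0,\quad u\in L^2(\R;\Dom\sL).
\]
\end{example}

The interior theory goes back to H\"ormander \cite{Ho67} and, for sharp estimates, to Rothschild and Stein \cite{RS76}; see \cite{St23} for a general account. Regularity up to a non-characteristic boundary was studied by Kohn and Nirenberg \cite{KN65} and Derridj \cite{De71}. In the present generality, the only earlier proof we know is the one in \cite[Sections 5--9]{St26a}. Street notes there that his exponent is not sharp, and proposes to reach sharp results by way of scaling and heat kernel bounds. The heat kernel bounds have since appeared in \cite{St26b}.

\subsection{Outline of the proof}

Like Street, we follow the plan of Kohn and Nirenberg: test the form against tangential smoothings of the solution, and recover normal derivatives from the equation. Four changes make the proof short.

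\begin{enumerate}[(i)]
\item \emph{Time becomes a parameter.} We estimate $i\tau+\sL$ uniformly in $\tau\in\R$, as is done for elliptic problems by Agmon \cite{Ag62} and Agranovich and Vishik \cite{AV64}. In \cite{St26a}, half a time derivative is controlled by a second energy estimate, coupled to the first. Here it comes from taking an imaginary part, and one commutator identity is enough (Lemma \ref{Lem:Tangent}).

\item \emph{H\"ormander's condition is used directly in the half space.} In \cite{St26a}, functions are extended across the boundary by a theorem from \cite{St25}, and then \cite{RS76} is applied. We need neither result. The usual commutators of flows can be ordered so that their trajectories never leave the half space. On functions of bounded tangential frequency, Taylor's formula then gives the exponent $1/m$ (Lemma \ref{Lem:Band}). The use of such flows for $L^2$ estimates is due to H\"ormander \cite[Section 4]{Ho67}; for other routes to the exponent $1/m$ without a boundary, see \cite{BCN82,ER09}.

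\item \emph{Normal derivatives come from inverting one first order operator} (Lemma \ref{Lem:Normal}). This is H\"ormander's partial hypoellipticity argument \cite[Appendix B.2]{Ho85}, with a parameter. It works at fractional orders, so the theorem for powers of $\partial_t+\sL$ follows by iterating the theorem for the first power.

\item \emph{There is no separate interior proof.} In a suitable chart, an interior point automatically satisfies the hypothesis made at boundary points.
\end{enumerate}

Beyond elementary functional analysis and the basic properties of the classical Sobolev spaces, we quote only three textbook rules for pseudodifferential operators. They are stated in Section \ref{Sec:Spaces}.

\section{The main theorem}\label{Sec:Main}

The setting and the assumptions are those of \cite[Section 3]{St26a}. Let $\fN$ be a smooth manifold with boundary, of dimension $n\ge2$, with a smooth positive density $\mathrm{Vol}$. Functions take values in $\C^M$, while cutoffs and integral kernels are scalar. Elements of $\Cc$ need not vanish on the boundary. Derivatives are taken in the sense of distributions on the interior.\footnote{In \cite{St26a} the test functions are those vanishing to infinite order at the boundary. The functions supported in the interior are dense among these, so the two conventions agree.} We write $\phi\prec\psi$ if $\psi=1$ near $\supp\phi$.

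Let $\cQ$ be a closed, densely defined, sectorial form on $L^2(\fN,\mathrm{Vol};\C^M)$. Thus, for some $\gamma\in\R$ and $C>0$,
\begin{equation}\label{Eq:Sector}
|\Imag\cQ(f,f)|\le C\big(\Real\cQ(f,f)-\gamma\|f\|_{L^2}^2\big),\qquad f\in\Dom\cQ,
\end{equation}
and $\Dom\cQ$ is complete in the norm given by $\|f\|_{\cQ}^2=\Real\cQ(f,f)+(1-\gamma)\|f\|_{L^2}^2$. The associated closed operator $\sL$ satisfies $\Dom\sL\subseteq\Dom\cQ$ and $\cQ(f,g)=\ip{f}{\sL g}_{L^2}$ for $f\in\Dom\cQ$, $g\in\Dom\sL$; see \cite[Chapter 6, Theorem 2.1]{Ka}. With the graph norm, $\Dom\sL$ is a Hilbert space.

Let $\Omega\subseteq\fN$ be open, and let $W_1,\dots,W_r$ be smooth real vector fields on $\Omega$ satisfying H\"ormander's condition of order $m$: their brackets of length at most $m$ span every tangent space. For a list $\alpha=(\alpha_1,\dots,\alpha_k)$, put $W^\alpha=W_{\alpha_1}\cdots W_{\alpha_k}$ and $|\alpha|=k$. Fix an integer $\kappa\ge1$ and smooth $M\times M$ matrices $a_{\alpha,\beta}$ on $\Omega$. Put $Q^n(\delta)=(-\delta,\delta)^n$. A subscript $\ge$ or $>$ on a subset of $\R^n$ denotes its part where $x_n\ge0$ or $x_n>0$. We write $x=(x',x_n)$ and $\partial_j=\partial_{x_j}$.

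\begin{assumption}\label{As:Test}
$\Dom\cQ$ contains every function in $\Cc(\Omega)$ which vanishes to infinite order on $\partial\fN$.
\end{assumption}

\begin{assumption}\label{As:MaxSub}
If $f\in\Dom\cQ$ and $|\alpha|\le\kappa$, then $W^\alpha f$ is square integrable on each compact subset of $\Omega$.
\end{assumption}

\begin{assumption}\label{As:Formula}
If $f,g\in\Dom\cQ$ and $\supp f\Subset\Omega$, then $\cQ(f,g)=\sum_{|\alpha|,|\beta|\le\kappa}\ip{W^\alpha f}{a_{\alpha,\beta}W^\beta g}_{L^2}$.
\end{assumption}

\begin{assumption}\label{As:Boundary}
Each point of $\Omega\cap\partial\fN$ is the origin of a chart, identifying a neighborhood of it in $\Omega$ with $Q^n_\ge(1)$, in which the following hold.
\begin{enumerate}[(i)]
\item A nowhere vanishing multiple of $\partial_n$ is a combination of $W_1,\dots,W_r$ with smooth real coefficients.
\item If $K\in\Cc(\R\times\R\times Q^n_\ge(1/2)\times Q^{n-1}(1/2))$ is independent of $x_n$ for small $x_n$, then
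\[
u\mapsto\iint K(t,s,x,y')\,u(s,y',x_n)\,ds\,dy'
\]
maps $L^2(\R;\Dom\sL)$ into $L^2(\R;\Dom\cQ)$.
\end{enumerate}
\end{assumption}

Set $P=\partial_t+\sL$. For $N\ge1$, let $\cF_N$ be the space of those $u$ for which $u,Pu,\dots,P^{N-1}u$ all lie in $L^2(\R;\Dom\sL)$. For functions of $(t,x)$, $H^s$ denotes the parabolic Sobolev space. On $\R^{1+n}$ it has the Fourier weight $(1+\tau^2+|\xi|^{4\kappa})^{s/4\kappa}$. It is defined on $\R\times\R^n_>$ by restriction, and on compact subsets of $\R\times\fN$ by means of charts. Throughout the paper, an inequality between norms includes the claim that its left side is finite whenever its right side is. We write $a\vee b=\max\{a,b\}$.

\begin{theorem}\label{Thm:Main}
Suppose Assumptions \ref{As:Test}--\ref{As:Boundary} hold. Let $N\ge1$, let $s\ge0$ be real, and let $\phi_1,\phi_2\in\Cc(\R\times\Omega)$ with $\phi_1\prec\phi_2$. There is $C$ such that, for all $u\in\cF_N$,
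\[
\|\phi_1u\|_{H^s}\le C\Big(\|\phi_2P^Nu\|_{H^{(s-2\kappa N/m)\vee0}}+\sum_{k=0}^{N-1}\|\phi_2P^ku\|_{L^2}\Big).
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem 3.12]{St26a}}]\label{Cor:Street}
In the same setting, let $\epsilon_0=\min\{1/m,1/2\}$, and let $l,J$ be integers with $l\ge2\kappa-1$ and $1\le J\le\min\{\lfloor(l+1)/2\kappa\rfloor,N\}$. There is $C$ such that, for all $u\in\cF_N$,
\[
\|\phi_1u\|_{H^{l+1}}\le C\Big(\|\phi_2P^Ju\|_{H^{l+1-2\kappa J}}+\|\phi_2P^Nu\|_{H^{(l+1-N\epsilon_0)\vee0}}+\sum_{k=0}^{N-1}\|\phi_2P^ku\|_{L^2}\Big).
\]
\end{corollary}
\begin{proof}
Use Theorem \ref{Thm:Main} with $s=l+1$, and note that $\epsilon_0\le2\kappa/m$. The first term on the right is not needed.
\end{proof}

\begin{remark}
The number $2\kappa/m$ cannot be increased. On $\R^2$, take $W_1=\partial_1$, $W_2=x_1^{m-1}\partial_2$, and $\cQ(f,g)=\sum_{|\alpha|\le\kappa}\ip{W^\alpha f}{W^\alpha g}$. Let $u=\varphi(t,\rho x_1,\rho^mx_2)$ with $0\neq\varphi\in\Cc(\R^3)$. As $\rho\to\infty$, we have $\|u\|_{H^s}\approx\rho^{ms}\|u\|_{L^2}$, while $\|Pu\|_{L^2}\lesssim\rho^{2\kappa}\|u\|_{L^2}$.
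\end{remark}

\section{Reductions}\label{Sec:Local}

From here through Section \ref{Sec:Est} we work near a fixed point $x_0\in\Omega$, with functions of $x$ alone and with a parameter $\tau\in\R$. Set
\[
\epsilon=1/m,\qquad \mu=(1+|\tau|)^{1/2\kappa}\ge1 .
\]
Implicit constants never depend on $\tau$ or on the functions being estimated. Unmarked norms and inner products are those of $L^2(\R^n_>,dx)$.

If $x_0\in\partial\fN$, take the chart $V=Q^n_\ge(1)$ of Assumption \ref{As:Boundary}, and let $U=Q^n_\ge(1/2)$. If $x_0$ is an interior point, H\"ormander's condition shows that some $W_j(x_0)$ is nonzero. Choose a chart in which this $W_j$ is a constant multiple of $\partial_n$. After a dilation and a translation, $x_0=(0,\dots,0,2)$ and the chart is $V=x_0+Q^n(1)$; let $U=x_0+Q^n(1/2)$. In both cases $U\Subset V\subset\R^n_\ge$, and $\partial_n$ is a smooth combination of the $W_j$ on $V$.

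Fix a real $\chi\in\Cc(V)$ with $\chi=1$ near $\overline U$, and define vector fields on $\R^n_\ge$ by
\[
Y_0=\partial_n,\qquad Y_j=\chi\,\big(W_j-(W_jx_n)\partial_n\big)\quad(1\le j\le r),\qquad Y_{r+i}=(1-\chi)\partial_i\quad(1\le i<n).
\]
All but $Y_0$ are \emph{tangential}, meaning that they have no $\partial_n$ component. We extend them to smooth tangential fields on $\R^n$ which are constant outside a compact set. Where $\chi\ne0$, the $W_j$ are smooth combinations of the $Y_j$; where $\chi\ne1$, the $Y_j$ span. So the $Y_j$ satisfy H\"ormander's condition of order $m$ on all of $\R^n_\ge$.

Near $\overline U$, each of the families $W$ and $Y$ consists of smooth combinations of the other. Hence $Y^\alpha w\in L^2(U)$ for $w\in\Dom\cQ$ and $|\alpha|\le\kappa$. Also, by Assumption \ref{As:Formula}, there are matrices $b_{\alpha,\beta}$ and a scalar $\sigma$, all in $\Cc(\R^n)$, with $d\mathrm{Vol}=\sigma\,dx$ on $U$, such that
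\[
q(v,w):=\sum_{|\alpha|,|\beta|\le\kappa}\ip{Y^\alpha v}{b_{\alpha,\beta}Y^\beta w}+\ip{v}{i\tau\sigma w}
\]
equals $\cQ(v,w)+\ip{v}{i\tau\sigma w}$ whenever $v,w\in\Dom\cQ$ and $\supp v\Subset U$. In particular, if $w\in\Dom\sL$ and $f=(i\tau+\sL)w$, then
\begin{equation}\label{Eq:Weak}
q(v,w)=\ip{v}{\sigma f},\qquad v\in\Dom\cQ,\quad\supp v\Subset U.
\end{equation}

Call an operator \emph{admissible} if it has the form $Sw(x)=\int K(x,y')w(y',x_n)\,dy'$, where $K\in\Cc(U\times Q^{n-1}(1/2))$ is independent of $x_n$ for small $x_n$.

\begin{proposition}\label{Prop:Local}
\begin{enumerate}[(i)]
\item\label{It:Adm} If $S$ is admissible and $w\in\Dom\sL$, then $Sw\in\Dom\cQ\cap H^\kappa(\R^n_>)$.
\item\label{It:Coer} If $v\in\Dom\cQ$ and $\supp v\Subset U$, then
\begin{equation}\label{Eq:Coer}
\sum_{|\alpha|\le\kappa}\|Y^\alpha v\|^2+\mu^{2\kappa}\|v\|^2\lesssim|q(v,v)|+\|v\|^2 .
\end{equation}
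\item\label{It:Solve} There are smooth matrices $c,c_\nu$ on $U$, independent of $\tau$, such that for $w\in\Dom\sL$ and $f=(i\tau+\sL)w$,
\begin{equation}\label{Eq:Solve}
\partial_n^{2\kappa}w=c\,(f-i\tau w)+\sum_{|\nu|\le2\kappa,\ \nu_n<2\kappa}c_\nu\,\partial^\nu w\qquad\text{on }U_> .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{It:Adm} We have $\partial_n^jw\in L^2(U)$ for $j\le\kappa$, and derivatives of $Sw$ in $x'$ fall on $K$. So $Sw\in H^\kappa$. In the boundary case, take a real $\eta\in\Cc(\R)$ with $\int\eta^2=1$, and apply Assumption \ref{As:Boundary} to the kernel $\eta(t)\eta(s)K(x,y')$ and the function $\eta(t)w$. The result is $\eta(t)Sw$, so $Sw\in\Dom\cQ$. In the interior case, $Sw$ is the limit in $H^\kappa$ of a sequence in $\Cc(U)$. By Assumptions \ref{As:Test} and \ref{As:Formula} this sequence is Cauchy in $\Dom\cQ$, so again $Sw\in\Dom\cQ$.

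\ref{It:Coer} Since $\Real q(v,v)=\Real\cQ(v,v)$, we have $\|v\|_{\cQ}^2\lesssim|q(v,v)|+\|v\|^2$. For $|\alpha|\le\kappa$, the map $Y^\alpha:\Dom\cQ\to L^2(U)$ is bounded, by the closed graph theorem. Taking imaginary parts and using \eqref{Eq:Sector} gives $|\tau|\|v\|^2\lesssim|q(v,v)|+\|v\|_{\cQ}^2$.

\ref{It:Solve} Let $\alpha_0$ be the list of $\kappa$ zeros, and let $b=b_{\alpha_0,\alpha_0}$. Apply \eqref{Eq:Coer} with $\tau=0$ to $v=e^{i\rho x_n}\varphi$, where $\varphi\in\Cc(U_>)$ and $\rho\to\infty$. We have $Y^{\alpha_0}v=(i\rho)^\kappa v+O(\rho^{\kappa-1})$, and $Y^\alpha v=O(\rho^{\kappa-1})$ for all other $|\alpha|\le\kappa$. Therefore $\|\varphi\|^2\lesssim|\ip{\varphi}{b\varphi}|$. Concentrating $\varphi$ at a point gives $|z|\lesssim|b(x)z|$ for $z\in\C^M$ and $x\in U_>$, and so for $x\in U$ by continuity. Thus $b$ is invertible on $U$. By \eqref{Eq:Weak} and Assumption \ref{As:Test},
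\[
\sigma\,(f-i\tau w)=\sum(Y^\alpha)^*b_{\alpha,\beta}Y^\beta w\qquad\text{on }U_> ,
\]
and the coefficient of $\partial_n^{2\kappa}w$ on the right is $(-1)^\kappa b$.
\end{proof}

\section{Function spaces and pseudodifferential operators}\label{Sec:Spaces}

Let $\lambda=(\mu^2+|\xi'|^2)^{1/2}$, and let $\Lambda$ be the corresponding Fourier multiplier in $x'$. Let $\cT^s$ be the class of pseudodifferential operators $p(x,D_{x'})$, acting in $x'$ for each fixed $x_n$, whose symbols satisfy
\[
|\partial_x^{\nu}\partial_{\xi'}^{\nu'}p(x,\xi')|\le C_{\nu,\nu'}\lambda^{s-|\nu'|}.
\]
When we write $B\in\cT^s$, we mean that these constants are independent of $\tau$ and of any other parameter in $B$. For example, $\varphi(\Lambda)\in\cT^s$ if $|\varphi^{(k)}(\lambda)|\le C_k\lambda^{s-k}$ for all $k$ and all $\lambda\ge1$. We use the following standard rules.\footnote{After the substitution $p(x,\xi')=\mu^s\tilde p(x,\xi'/\mu)$, these are the boundedness and composition theorems for semiclassical operators with symbols in $S^s_{1,0}$ and small parameter $1/\mu$; see \cite[Sections 4.5 and 9.3]{Zw}. Derivatives in $x_n$ are handled by the Leibniz rule.}
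\begin{itemize}
\item Operators in $\cT^0$ are uniformly bounded on $L^2(\R^n_>)$.
\item If $B\in\cT^s$ and $B'\in\cT^{s'}$, then $BB'\in\cT^{s+s'}$.
\item If, in addition, one of the two symbols is scalar, then $[B,B']\in\cT^{s+s'-1}$.
\end{itemize}

Our first family of norms is adapted to the vector fields. For integers $k\ge0$ and $s\in\R$, set
\[
\|v\|_{k,s}^2=\sum_{|\alpha|\le k}\mu^{2(k-|\alpha|)}\|\Lambda^sY^\alpha v\|^2 .
\]
These norms increase with $k$ and $s$. If $B\in\cT^\rho$, then $[Y_j,B]\in\cT^\rho$ for every $j$: for $j\ne0$ this is the third rule, and for $j=0$ the commutator just differentiates the symbol. By induction, $[Y^\alpha,B]=\sum_{|\beta|<|\alpha|}B_\beta Y^\beta$ with $B_\beta\in\cT^\rho$. Consequently,
\begin{equation}\label{Eq:Map}
\|Bv\|_{k,s}\lesssim\|v\|_{k,s+\rho},\qquad\|[Y^\alpha,B]v\|_{0,s}\lesssim\|v\|_{\kappa-1,s+\rho}\quad(|\alpha|\le\kappa).
\end{equation}

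The second family counts ordinary derivatives. For $a,s\in\R$, let $\|v\|_{H^{a,s}}$ be the infimum of
\[
\|(\Lambda^2-\partial_n^2)^{a/2}\Lambda^s\tilde v\|_{L^2(\R^n)}
\]
over all tempered distributions $\tilde v$ which equal $v$ on $\R^n_>$. These norms increase with $a$ and $s$. A translation of $\xi$ by $\eta$ changes the weight $(\lambda^2+\xi_n^2)^{a/2}\lambda^s$ by a factor of at most $(1+|\eta|)^{|a|+|s|}$. So, by Young's inequality, multiplication by a function in $\Cc(\R^n)$ is bounded on $H^{a,s}$, uniformly in $\tau$. Using this and comparing weights, we obtain
\begin{equation}\label{Eq:Compare}
\|v\|_{H^{0,s}}=\|v\|_{0,s},\qquad\|v\|_{H^{a-\rho,s+\rho}}\le\|v\|_{H^{a,s}}\quad(\rho\ge0),\qquad\|v\|_{\kappa,s}\lesssim\|v\|_{H^{\kappa,s}} .
\end{equation}

Cutoffs act boundedly in all of our norms. An estimate which holds for every pair $\phi\prec\psi$ can therefore be applied any finite number of times, along a chain $\phi\prec\psi_1\prec\psi_2\prec\dots\prec\psi$. We call this \emph{iterating} the estimate.

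\section{H\"ormander vector fields}\label{Sec:Hor}

\subsection{Gaining regularity up to the boundary}

The next proposition trades one vector field for $\epsilon=1/m$ tangential derivatives. It requires no boundary condition on $v$.

\begin{proposition}\label{Prop:Gain}
For $k\ge1$ and $s\in\R$, we have $\|v\|_{k-1,s+\epsilon}\lesssim\|v\|_{k,s}$.
\end{proposition}

We first treat functions of bounded tangential frequency. Write $\nabla'=\nabla_{x'}$.

\begin{lemma}\label{Lem:Band}
Let $R\ge1$, and let $v\in H^1(\R^n_>)$ have its Fourier transform in $x'$ supported in $|\xi'|\le R$. Then, with a constant independent of $R$,
\[
\|\nabla'v\|\lesssim R^{1-\epsilon}\sum_j\|Y_jv\| .
\]
\end{lemma}

\begin{proof}
After a one-sided mollification in $x_n$, we may assume that $v$ is smooth. Consider the finitely many brackets
\[
Z=[Y_{j_k},[\dots,[Y_{j_2},Y_{j_1}]\dots]],\qquad1\le k\le m,\quad j_1\ne0 .
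\]
They are tangential, and together with $\partial_n$ they span at each point of $\R^n_\ge$. Outside a compact set they include $\partial_1,\dots,\partial_{n-1}$. Hence
\begin{equation}\label{Eq:Span}
|\nabla'v|\lesssim\sum_Z|Zv|\qquad\text{on }\R^n_\ge .
\end{equation}

To each such $Z$, of length $k$, we attach diffeomorphisms $F_h$ of $\R^n$, for $0\le h\le1$. They are compositions of a fixed number of the flows $e^{\pm hY_j}$, and they have two properties.
\begin{enumerate}[(a)]
\item $F_h$ preserves $x_n$, and the broken trajectory from $x$ to $F_h(x)$ never goes below height $x_n$.
\item $F_h(x)=x+h^kz(h,x)$, where $z$ is smooth and bounded with all its derivatives, and $z(0,\cdot)=Z$.
\end{enumerate}
For $k=1$, take $F_h=e^{hY_{j_1}}$. Given $F_h$ for $Z$, put $G_h=e^{hY_j}$, and attach to $[Y_j,Z]$ the map
\[
\widetilde F_h=F_h^{-1}\circ G_h^{-1}\circ F_h\circ G_h .
\]
Property (a) passes from $F_h$ to $F_h^{-1}$ by reversing trajectories. It then holds for $\widetilde F_h$: if $j\ne0$, the flow of $Y_j$ preserves height, and if $j=0$, the trajectory goes up by $h$ before it comes down by $h$. For (b), write $G_h(x)=x+hy(h,x)$. Then
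\begin{align*}
F_h(G_hx)-G_h(F_hx)&=h^k\big(z(h,G_hx)-z(h,x)\big)-h\big(y(h,F_hx)-y(h,x)\big)\\
&=h^{k+1}[Y_j,Z](x)+O(h^{k+2}).
\end{align*}
The map $(G_h\circ F_h)^{-1}$ has derivative $I+O(h)$. Applying it to the two points on the left gives $\widetilde F_h(x)-x=h^{k+1}[Y_j,Z](x)+O(h^{k+2})$. Since $\widetilde F_h(x)-x$ is bounded with all its derivatives in $(h,x)$, Taylor's formula in $h$ gives (b).

We now estimate $v\circ F_h-v$ in two ways. First, integrate the derivative of $v$ along the broken trajectory. By (a), each intermediate map sends $\R^n_>$ into itself, and it is a diffeomorphism with Jacobian bounded below. Minkowski's inequality gives
\[
\|v\circ F_h-v\|\lesssim h\sum_j\|Y_jv\| .
\]
Second, apply Taylor's formula on the segment from $x$ to $F_h(x)$, which is parallel to the boundary. For small $h$, the maps $x\mapsto x+\rho h^kz(h,x)$, $0\le\rho\le1$, are diffeomorphisms of $\R^n_>$ with Jacobian at least $1/2$. So, by (b),
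\[
\|v\circ F_h-v-h^kZv\|\lesssim h^{k+1}\|\nabla'v\|+h^{2k}\|(\nabla')^2v\|\lesssim h^k(h+h^kR)\|\nabla'v\| .
\]
Combine the two estimates, with $h=\theta R^{-1/k}$ for a small $\theta\in(0,1)$. With a constant independent of $\theta$ and $R$, we get
\[
\|Zv\|\lesssim\theta^{1-m}R^{1-1/m}\sum_j\|Y_jv\|+\theta\|\nabla'v\| .
\]
Sum over $Z$, use \eqref{Eq:Span}, and fix $\theta$ small enough to absorb the last term, which is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Gain}]
It suffices to prove $\|\Lambda^\epsilon v\|\lesssim\|v\|_{1,0}$. Indeed, the general case follows by applying this to $\Lambda^sY^\alpha v$ for $|\alpha|<k$, and using \eqref{Eq:Map}.

Take a real $\varphi\in\Cc((1/2,2))$ with $\sum_{j\ge0}\varphi(2^{-j}\lambda)^2=1$ for $\lambda\ge1$, and set $v_j=\varphi(2^{-j}\Lambda)v$. If $\|v\|_{1,0}<\infty$, then Lemma \ref{Lem:Band} applies to $v_j$ with $R=2^{j+1}$, and so
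\[
2^j\|v_j\|\lesssim\mu\|v_j\|+\|\nabla'v_j\|\lesssim2^{j(1-\epsilon)}\|v_j\|_{1,0}.
\]
Hence $\|\Lambda^\epsilon v\|^2\approx\sum_j2^{2j\epsilon}\|v_j\|^2\lesssim\sum_j\|v_j\|_{1,0}^2$. Because $\|\cdot\|_{1,0}$ is a Hilbert norm, $\sum_{j\le L}\|v_j\|_{1,0}^2$ is the average of $\|\sum_{j\le L}\pm v_j\|_{1,0}^2$ over all choices of signs. Now $\sum_{j\le L}\pm\varphi(2^{-j}\Lambda)\in\cT^0$, uniformly in $L$ and in the signs. By \eqref{Eq:Map}, the average is $\lesssim\|v\|_{1,0}^2$.
\end{proof}

\subsection{Intermediate derivatives}

We also need \eqref{Eq:Coer} in terms of $\|\cdot\|_{\kappa,0}$. For this we use the classical argument for Landau's inequality (compare \cite{KR70}).

\begin{lemma}\label{Lem:Coer}
If $v\in\Dom\cQ\cap H^\kappa(\R^n_>)$ and $\supp v\Subset U$, then $\|v\|_{\kappa,0}^2\lesssim|q(v,v)|+\|v\|^2$.
\end{lemma}
\begin{proof}
The forward flow of each $Y_j$ maps $\R^n_>$ into itself. Taylor's formula along this flow gives
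\[
\|Y_jg\|\lesssim h\|Y_j^2g\|+h^{-1}\|g\|,\qquad g\in H^2(\R^n_>),\quad0<h\le1 .
\]
Put $e_k=\mu^{-k}\max_{|\alpha|=k}\|Y^\alpha v\|$, and take $h$ to be a small multiple of $1/\mu$. We find that $e_k\le\theta e_{k+1}+C_\theta e_{k-1}$ for every $\theta>0$ and $0<k<\kappa$. By induction on $k$, this improves to $e_k\le\theta e_{k+1}+C'_\theta e_0$ for every $\theta>0$: the case $k-1$ bounds $C_\theta e_{k-1}$ by $e_k/2$ plus a multiple of $e_0$. Therefore $e_k\lesssim e_\kappa+e_0$ for all $k\le\kappa$. Multiply by $\mu^\kappa$ and apply \eqref{Eq:Coer}.
\end{proof}

\section{Estimates with a parameter}\label{Sec:Est}

In this section $w\in\Dom\sL$, $f=(i\tau+\sL)w$, and $\phi\prec\psi$ are arbitrary cutoffs in $\Cc(U)$.

\begin{proposition}\label{Prop:Resolvent}
For $s\ge0$ we have, uniformly in $\tau$,
\[
\|\phi w\|_{H^{s+2\kappa\epsilon,0}}\lesssim\|\psi f\|_{H^{s,0}}+\|\psi w\| .
\]
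\end{proposition}

The proof uses one lemma for the normal direction and one for the tangential directions.

\subsection{Normal derivatives}

\begin{lemma}\label{Lem:Normal}
For $a,s\in\R$, we have $\|\phi w\|_{H^{a,s}}\lesssim\|\psi f\|_{H^{a-2\kappa,s}}+\|\psi w\|_{0,a+s}$.
\end{lemma}
\begin{proof}
The operator $\Theta=\Lambda-\partial_n$ has symbol $\lambda-i\xi_n$, of modulus $(\lambda^2+\xi_n^2)^{1/2}$. Its inverse on the Sobolev spaces of $\R^n$ is
\[
\Theta^{-1}g(\cdot,x_n)=\int_0^\infty e^{-\rho\Lambda}g(\cdot,x_n+\rho)\,d\rho .
\]
So both $\Theta$ and $\Theta^{-1}$ preserve the property of vanishing on $\R^n_>$. It follows that, if $g$ extends $\Theta^{2\kappa}(\phi w)$, then $\Theta^{-2\kappa}g$ extends $\phi w$. Hence
\[
\|\phi w\|_{H^{a,s}}\le\|\Theta^{2\kappa}(\phi w)\|_{H^{a-2\kappa,s}} .
\]
Expand $\Theta^{2\kappa}$ by the binomial theorem, and rewrite $\partial_n^{2\kappa}(\phi w)$ using the Leibniz rule and \eqref{Eq:Solve}. This expresses $\Theta^{2\kappa}(\phi w)$ as a linear combination, with coefficients which are constant or in $\Cc(U)$, of
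\[
\psi f,\qquad\tau\psi w,\qquad\partial^\nu(\psi w)\quad(|\nu|\le2\kappa,\ \nu_n<2\kappa),\qquad\Lambda^{2\kappa-j}\partial_n^j(\phi w)\quad(j<2\kappa).
\]
The multipliers $\tau$, $\xi^\nu$, and $\lambda^{2\kappa-j}\xi_n^j$ which occur here are polynomials in $\xi_n$, so they commute with restriction to $\R^n_>$. Each has modulus at most $\lambda(\lambda^2+\xi_n^2)^{(2\kappa-1)/2}$. Therefore
\[
\|\phi w\|_{H^{a,s}}\lesssim\|\psi f\|_{H^{a-2\kappa,s}}+\|\psi w\|_{H^{a-1,s+1}} .
\]
Iterate until the first index in the last term is $\le0$, and use \eqref{Eq:Compare}.
\end{proof}

\subsection{Tangential derivatives}

\begin{lemma}\label{Lem:Tangent}
For $s\in\R$, we have $\|\phi w\|_{\kappa,s}\lesssim\|\psi f\|_{0,s-\kappa\epsilon}+\|\psi w\|_{\kappa,s-\epsilon}$.
\end{lemma}
\begin{proof}
Call the right side $E$, assume that it is finite, and put $w_1=\psi w$. By Proposition \ref{Prop:Gain}, and since $\epsilon\le1$,
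\begin{equation}\label{Eq:Lower}
\|w_1\|_{\kappa-1,s}+\|w_1\|_{\kappa,s-1}\lesssim E .
\end{equation}
Choose a real cutoff $\zeta$, with $\phi\prec\zeta\prec\psi$, which is independent of $x_n$ for small $x_n$. (In any intermediate cutoff, replace $x_n$ by a smooth non-negative function of $x_n$ which is uniformly close to $x_n$ and vanishes near $0$.) For $0<\delta\le1$, set
\[
\Lambda_\delta=\Lambda^se^{-\delta\Lambda},\qquad A=\zeta\Lambda_\delta\zeta,\qquad g=Aw=Aw_1 .
\]
Then $\Lambda_\delta,A\in\cT^s$ uniformly in $\delta$, and no constant below depends on $\delta$. Since $\Lambda_\delta$ is convolution in $x'$ with a Schwartz function, both $A$ and $A^2$ are admissible. By Proposition \ref{Prop:Local}\ref{It:Adm}, $g$ and $Ag$ lie in $\Dom\cQ\cap H^\kappa$. In particular, $\|g\|_{\kappa,0}<\infty$.

The operator $A$ is bounded and self-adjoint on $L^2(\R^n_>)$. This alone, with no integration by parts, gives the identity
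\begin{align*}
q(g,g)-q(Ag,w)={}&\sum_{|\alpha|,|\beta|\le\kappa}\Big(\ip{Y^\alpha g}{b_{\alpha,\beta}[Y^\beta,A]w_1}+\ip{Y^\alpha g}{[b_{\alpha,\beta},A]Y^\beta w_1}\\
&\qquad\qquad-\ip{[Y^\alpha,A]g}{b_{\alpha,\beta}Y^\beta w_1}\Big)+\ip{g}{i\tau[\sigma,A]w_1}.
\end{align*}
We bound the four kinds of terms on the right using \eqref{Eq:Map}. The first is $\lesssim\|g\|_{\kappa,0}\|w_1\|_{\kappa-1,s}$. The second and fourth are $\lesssim\|g\|_{\kappa,0}\|w_1\|_{\kappa,s-1}$, because $[b_{\alpha,\beta},A]$ and $[\sigma,A]$ lie in $\cT^{s-1}$, and $|\tau|\le\mu^\kappa\mu^\kappa$. The third is at most
\[
\|[Y^\alpha,A]g\|_{0,\epsilon-s}\,\|b_{\alpha,\beta}Y^\beta w_1\|_{0,s-\epsilon}\lesssim\|g\|_{\kappa-1,\epsilon}\,\|w_1\|_{\kappa,s-\epsilon}.
\]
By \eqref{Eq:Lower} and Proposition \ref{Prop:Gain}, all four are $\lesssim\|g\|_{\kappa,0}E$. Next, \eqref{Eq:Weak} and $\kappa$ applications of Proposition \ref{Prop:Gain} give
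\[
|q(Ag,w)|=|\ip{g}{A\sigma\psi f}|\lesssim\|g\|_{0,\kappa\epsilon}\|\psi f\|_{0,s-\kappa\epsilon}\lesssim\|g\|_{\kappa,0}E .
\]
Finally, $\|g\|\lesssim\|w_1\|_{0,s}\lesssim E$. Lemma \ref{Lem:Coer} now yields $\|g\|_{\kappa,0}^2\lesssim\|g\|_{\kappa,0}E$, and so $\|g\|_{\kappa,0}\lesssim E$.

To remove the smoothing, note that $\Lambda_\delta\phi w=\phi g+[\Lambda_\delta,\phi]\zeta w_1$. By \eqref{Eq:Map} and \eqref{Eq:Lower},
\[
\|e^{-\delta\Lambda}\phi w\|_{\kappa,s}\lesssim\|\Lambda_\delta\phi w\|_{\kappa,0}\lesssim\|g\|_{\kappa,0}+\|w_1\|_{\kappa,s-1}\lesssim E .
\]
As $\delta\downarrow0$, we have $e^{-\delta\Lambda}\phi w\to\phi w$ in $L^2$. Weak compactness gives $\|\phi w\|_{\kappa,s}\lesssim E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Resolvent}]
Take $\phi\prec\psi_1\prec\psi_2\prec\psi$. By Lemma \ref{Lem:Normal}, and since $\epsilon\le1$,
\[
\|\phi w\|_{H^{s+2\kappa\epsilon,0}}\lesssim\|\psi_1f\|_{H^{s,0}}+\|\psi_1w\|_{0,s+2\kappa\epsilon}.
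\]
Apply Proposition \ref{Prop:Gain} $\kappa$ times, and then iterate Lemma \ref{Lem:Tangent}, to obtain
\[
\|\psi_1w\|_{0,s+2\kappa\epsilon}\lesssim\|\psi_1w\|_{\kappa,s+\kappa\epsilon}\lesssim\|\psi_2f\|_{0,s}+\|\psi_2w\|_{\kappa,-\kappa}.
\]
By \eqref{Eq:Compare} and Lemma \ref{Lem:Normal},
\[
\|\psi_2w\|_{\kappa,-\kappa}\lesssim\|\psi_2w\|_{H^{\kappa,-\kappa}}\lesssim\|\psi f\|+\|\psi w\| .
\]
Since $s\ge0$, \eqref{Eq:Compare} shows that each term containing $f$ is $\lesssim\|\psi f\|_{H^{s,0}}$.
\end{proof}

\begin{remark}
The applications of \cite{St26a} call for uniform constants. The proof above shows that the constant in Proposition \ref{Prop:Resolvent} depends only on $n,M,r,m,\kappa,s,\phi,\psi$, on the constants in \eqref{Eq:Coer} and \eqref{Eq:Span}, and on bounds for finitely many derivatives of $Y_j$, $b_{\alpha,\beta}$, and $\sigma$ (taken to be constant outside a fixed compact set).
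\end{remark}

\section{Completion of the proof of Theorem \ref{Thm:Main}}\label{Sec:End}

Put $d=2\kappa/m$, and let $s\ge0$. A hat denotes the Fourier transform in $t$. For $v\in L^2(\R\times\R^n_>)$,
\begin{equation}\label{Eq:Plancherel}
\|v\|_{H^s}^2\approx\int\Big(\|\hat v(\tau)\|_{H^s(\R^n_>)}^2+\mu^{2s}\|\hat v(\tau)\|^2\Big)\,d\tau\approx\int\|\hat v(\tau)\|_{H^{s,0}}^2\,d\tau .
\end{equation}
On the whole space this is Plancherel's theorem. It passes to the half space because the classical reflection in $x_n$, of sufficiently high order, is an extension operator bounded on both $L^2(\R^n_>)$ and $H^s(\R^n_>)$.

Let $u\in\cF_1$ and $\eta\in\Cc(\R)$, and let $\phi\prec\psi$ be cutoffs in one of the sets $U$ of Section \ref{Sec:Local}. Since $\eta u\in L^2(\R;\Dom\sL)$, the function $w=\widehat{\eta u}(\tau)$ lies in $\Dom\sL$ for almost every $\tau$. Moreover, $(i\tau+\sL)w$ is the Fourier transform of $P(\eta u)=\eta Pu+\eta'u$. Square the estimate of Proposition \ref{Prop:Resolvent}, integrate in $\tau$, and use \eqref{Eq:Plancherel}. This gives
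\[
\|\eta\phi u\|_{H^{s+d}}\lesssim\|\eta\psi Pu\|_{H^s}+\|\eta'\psi u\|_{H^s}+\|\eta\psi u\|_{L^2}.
\]

Now let $\phi_1\prec\phi_2$ in $\Cc(\R\times\Omega)$. For each point of $\supp\phi_1$ we can choose $U,\eta,\phi,\psi$ as above, with $\eta\phi=1$ near that point and $\eta\psi\prec\phi_2$. Use the last estimate with $(s-d)\vee0$ in place of $s$. A finite partition of unity then gives, for every $s\ge0$,
\[
\|\phi_1u\|_{H^s}\lesssim\|\phi_2Pu\|_{H^{(s-d)\vee0}}+\|\phi_2u\|_{H^{(s-d)\vee0}} .
\]
Iterating until the last term has order $0$, we obtain
\begin{equation}\label{Eq:One}
\|\phi_1u\|_{H^s}\lesssim\|\phi_2Pu\|_{H^{(s-d)\vee0}}+\|\phi_2u\|_{L^2},\qquad u\in\cF_1 .
\end{equation}
This is the theorem for $N=1$. If $u\in\cF_N$, then $P^ku\in\cF_1$ for $0\le k<N$. Apply \eqref{Eq:One} to $P^ku$, at the order $(s-kd)\vee0$, for $k=0,\dots,N-1$ in turn, along a chain of cutoffs from $\phi_1$ to $\phi_2$. The result is Theorem \ref{Thm:Main}. \qed

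\begin{thebibliography}{BCN82}

\bibitem[Ag62]{Ag62} S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

\bibitem[AV64]{AV64} M. S. Agranovich and M. I. Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys \textbf{19} (1964), no.~3, 53--157.

\bibitem[BCN82]{BCN82} P. Bolley, J. Camus, and J. Nourrigat, \emph{La condition de H\"ormander--Kohn pour les op\'erateurs pseudo-diff\'erentiels}, Comm. Partial Differential Equations \textbf{7} (1982), 197--221.

\bibitem[De71]{De71} M. Derridj, \emph{Un probl\`eme aux limites pour une classe d'op\'erateurs du second ordre hypoelliptiques}, Ann. Inst. Fourier \textbf{21} (1971), no.~4, 99--148.

\bibitem[ER09]{ER09} A. F. M. ter Elst and D. W. Robinson, \emph{Uniform subellipticity}, J. Operator Theory \textbf{62} (2009), 125--149.

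\bibitem[H\"o67]{Ho67} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem[H\"o85]{Ho85} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem[KR70]{KR70} R. R. Kallman and G.-C. Rota, \emph{On the inequality $\|f'\|^2\le4\|f\|\,\|f''\|$}, Inequalities II, Academic Press, 1970, 187--192.

\bibitem[Ka95]{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Classics in Mathematics, Springer, 1995.

\bibitem[KN65]{KN65} J. J. Kohn and L. Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.

\bibitem[RS76]{RS76} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. \textbf{137} (1976), 247--320.

\bibitem[St23]{St23} B. Street, \emph{Maximal Subellipticity}, De Gruyter, 2023.

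\bibitem[St25]{St25} B. Street, \emph{Function spaces and trace theorems for maximally subelliptic boundary value problems}, arXiv:2510.12775.

\bibitem[St26a]{St26a} B. Street, \emph{A priori estimates for maximally subelliptic quadratic forms}, arXiv:2602.02441.

\bibitem[St26b]{St26b} B. Street, \emph{Higher-order Gaussian bounds for maximally subelliptic boundary value problems}, arXiv:2609.00245.

\bibitem[Zw12]{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\begin{center}
MSC 2020: 35H20, 35G15, 35B45
\end{center}

\end{document}
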